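\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\spn}{\mathsf{span}}
\newcommand{\ter}{\mathsf{ter}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\rest}{\!\upharpoonright\!}

\title[Hindrances in wild matroids]{Hindrances from wasteful common independent sets of wild matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B35. Secondary 03E05, 05C63.}

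\begin{document}

\begin{abstract}
Jo\'o proved that a pair $(M,N)$ of finitary matroids is hindered as soon as some common independent set $I$ satisfies $r(M/I)<r(N/I)$. We extend this to general infinite matroids, wild ones included. The only additional requirement is that $r(N/I)$ exceeds an infinite regular cardinal $\mu$ such that, in both matroids, every circuit meets every cocircuit in fewer than $\mu$ elements. Without such a requirement the statement is not provable in ZFC.

We deduce the result from an uncountable analogue of the augmenting path lemma, in which the two ranks are not compared. For every regular $\kappa$ with $\mu<\kappa\leq r(N/I)$, either $I$ can be augmented in $\kappa$ places at once, or a single hindrance leaves unspanned all but fewer than $\kappa$ elements of a given base of $N/I$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ and $N$ be matroids\footnote{Matroids may be infinite and may have infinite circuits, see Subsection \ref{subsec: matroids}.} on the same set $E$. Following Aharoni and Ziv \cite{AZ}, we call $H\subseteq E$ an $(M,N)$-\emph{hindrance} if it is a non-spanning independent set of $N.\spn_M(H)$, and we say that $(M,N)$ is \emph{hindered} if such a set exists. Nash-Williams' Matroid Intersection Conjecture amounts to the assertion that for every unhindered pair of finitary matroids some $M$-independent set spans $N$. Jo\'o \cite{JooMIC} proved this for countable $E$. A proof for all finitary matroids is announced in \cite{Alam}, which we do not use. For general matroids the conjecture is false, already on a countable ground set \cite{OpenAI}.

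In the proofs of the infinite theorems of K\"onig \cite{Aharoni} and Menger \cite{AB}, a central step for uncountable graphs is to convert a discrepancy between cardinalities into a hindrance. Jo\'o conjectured a matroidal version of this step in \cite{JooLink} and proved it in \cite{JooWaste}: if $M$ and $N$ are finitary and have a common independent set $I$ that is \emph{wasteful}, meaning $r(M/I)<r(N/I)$, then $(M,N)$ is hindered. His proof is based on $\triangle$-systems of finite circuits.

We show that the size of the circuits is irrelevant. It is enough that the waste is large compared with the intersections of circuits and cocircuits. For an infinite cardinal $\mu$, call a matroid $\mu$-\emph{tame} if $|C\cap D|<\mu$ for each circuit $C$ and cocircuit $D$. The $\aleph_0$-tame matroids are known as \emph{tame} and all others as \emph{wild} \cite{BCwild}. Every matroid is $\mu$-tame for some regular $\mu$. Since it is consistent that two bases of a matroid differ in size \cite{BG}, the symbol $r$ stands for the size of an arbitrarily chosen base.

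\begin{theorem}\label{thm: main}
Let $\mu$ be an infinite regular cardinal, let $M$ and $N$ be $\mu$-tame matroids on a common ground set, and let $I$ be a common independent set with $r(M/I)<r(N/I)$. If $\mu<r(N/I)$ or $r(M/I)$ is finite, then $(M,N)$ is hindered.
\end{theorem}

For $\mu=\aleph_0$ the last condition holds automatically, so Jo\'o's theorem is a special case. Larger values of $\mu$ cover wild matroids. For example, if all circuits of $M$ and $N$ are countable, then every wasteful $I$ with $r(N/I)\geq\aleph_2$ yields a hindrance. No assumption on cardinal arithmetic is involved.

Theorem \ref{thm: main} is a consequence of the following dichotomy, which applies to every common independent set, wasteful or not.

\begin{theorem}\label{thm: dichotomy}
Let $\mu<\kappa$ be infinite regular cardinals. Let $M$ and $N$ be matroids on a common ground set, each of which is the direct sum of a $\mu$-tame matroid and any number of matroids of size less than $\kappa$. Let $I$ be a common independent set, and let $J_M$ and $J_N$ be bases of $M/I$ and $N/I$. Then at least one of the following holds.
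\begin{enumerate}[label=(\alph*)]
\item\label{item: a} There is a common independent set $I'$ such that $M/I'$ has a base $J_M'\subseteq J_M$ and $N/I'$ has a base $J_N'\subseteq J_N$ with $|J_M\setminus J_M'|\geq\kappa$ and $|J_N\setminus J_N'|\geq\kappa$.
\item\label{item: b} There are a common independent set $H$ with $|H\setminus I|<\kappa$ and a set $J\subseteq J_N$ with $|J_N\setminus J|<\kappa$ such that $J\subseteq\spn_M(H)\setminus H$ and $H\cup J$ is independent in $N.\spn_M(H)$.
\end{enumerate}
\end{theorem}

If $|J_N|\geq\kappa$, then the set $H$ in \ref{item: b} is a hindrance that accounts for almost all of $J_N$.

The bound on $\mu$ in Theorem \ref{thm: main} is at most one cardinal away from the best possible: for $\mu=r(N/I)^+$ the conclusion consistently fails (Proposition \ref{prop: example}). We do not settle the case $\mu=r(N/I)>\aleph_0$, although the arbitrary summands allowed in Theorem \ref{thm: dichotomy} take care of a part of it.

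Infinite circuits cause two difficulties. First, the limit of a sequence of base exchanges need not be independent or spanning. Second, many disjoint augmenting paths may be worth no more than one, because they can all pass through a bottleneck of rank one. We handle both in the fundamental graph of a base. The closed neighbourhood of a small set may be huge, but we show that it has small rank in a suitable contraction. We therefore delete the edges inside this neighbourhood, instead of deleting just the small set. Our key lemma says that, as the small set grows, the effect of this operation on a given vertex stabilises below each stage of cofinality $\mu$. Fodor's lemma then provides paths that do not interfere with each other. The plan of repairing a small defect along `popular' paths comes from \cite{Aharoni,AB,JooWaste}, and we borrow from \cite{JooWaste} the device of stopping a path at its first element that is not yet spanned.

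Section \ref{sec: notation} collects notation and basic facts, and Section \ref{sec: prep} contains the two lemmas about fundamental graphs. The theorems are proved in Section \ref{sec: proof}. In Section \ref{sec: limits} we discuss the bound on $\mu$.

\section{Notation and Preliminaries}\label{sec: notation}

\subsection{Set theory}
We work in ZFC. The letters $\beta,\gamma,\delta,\eta,\xi,\zeta$ denote ordinals, $\cf(\gamma)$ is the cofinality of $\gamma$, and $\triangle$ is the symmetric difference. An increasing sequence of sets is \emph{continuous} if each member with a limit index is the union of the earlier ones.

\begin{fact}[{\cite[Chapter 8]{Jech}}]\label{fact: Fodor}
Let $\mu<\kappa$ be infinite regular cardinals. Then the set $\{\gamma<\kappa:\ \cf(\gamma)=\mu\}$ is stationary in $\kappa$. If $S\subseteq\kappa$ is stationary and $f(\gamma)<\gamma$ for all $\gamma\in S$, then $f$ is constant on a stationary subset of $S$ (Fodor's lemma).
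\end{fact}

\subsection{Matroids}\label{subsec: matroids}
We use the axioms of \cite{BDKPW}. A \emph{matroid} $M$ on $E$ is given by a nonempty family of subsets of $E$, called \emph{independent}, such that:
\begin{enumerate}[label=(\Roman*)]
\item subsets of independent sets are independent;
\item if $I$ is a non-maximal and $B$ is a maximal independent set, then $I\cup\{e\}$ is independent for some $e\in B\setminus I$;
\item for each $X\subseteq E$, every independent subset of $X$ extends to a maximal independent subset of $X$.
\end{enumerate}
\emph{Bases} are maximal independent sets and \emph{circuits} are minimal dependent sets. A matroid is \emph{finitary} if its circuits are finite. The bases of the \emph{dual} $M^*$ are the complements of the bases of $M$, and the circuits of $M^*$ are the \emph{cocircuits} of $M$. The set $\spn_M(X)$ of the elements \emph{spanned} by $X$ consists of $X$ and all $e$ for which some circuit $C$ satisfies $e\in C\subseteq X\cup\{e\}$. We write $M\rest X$ for the restriction to $X$, and we put $M\setminus X:=M\rest(E\setminus X)$, $M/X:=(M^*\setminus X)^*$ and $M.X:=M/(E\setminus X)=(M^*\rest X)^*$.

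\begin{fact}[{see \cite[Sections 3 and 4]{BDKPW}}]\label{fact: matroid}
Duals and restrictions of matroids are matroids, and every matroid $M$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each dependent set includes a circuit, and $\spn_M$ is a closure operator. The bases are the independent spanning sets. A set is spanning iff its complement is independent in $M^*$.
\item\label{item: orth} No circuit meets a cocircuit in exactly one element.
\item\label{item: contr} If $B_X$ is any base of $M\rest X$, then $I\subseteq E\setminus X$ is independent in $M/X$ iff $I\cup B_X$ is independent in $M$.
\item\label{item: lift} Each circuit of $(M/X)\setminus Y$ can be extended by elements of $X$ to a circuit of $M$. Each cocircuit of $(M/X)\setminus Y$ can be extended by elements of $Y$ to a cocircuit of $M$.
\end{enumerate}
\end{fact}

The circuits and cocircuits of a direct sum are those of its summands. Hence $\mu$-tameness is preserved by direct sums as well as by duality.

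\subsection{Fundamental graphs}
Let $Q$ be a matroid on $V$ and let $B$ be a base of $Q$. We call the elements of $B$ \emph{rows} and those of $V\setminus B$ \emph{columns}. The \emph{fundamental circuit} of a column $x$ is the unique circuit in $B\cup\{x\}$, and the \emph{fundamental cocircuit} of a row $y$ is the unique cocircuit in $(V\setminus B)\cup\{y\}$. By Fact \ref{fact: matroid}\ref{item: orth}, the former contains $y$ iff the latter contains $x$. In this case we join $x$ and $y$ by an edge. The resulting bipartite graph $G$ on $V$ is the \emph{fundamental graph} of $Q$ with respect to $B$.

Let $\Gamma(v)$ be the set of the neighbours of $v$ in $G$, and let $\Gamma(Z):=\bigcup_{v\in Z}\Gamma(v)$. Thus $\{v\}\cup\Gamma(v)$ is a circuit if $v$ is a column and a cocircuit if $v$ is a row. Passing to $Q^*$ and $V\setminus B$ preserves $G$ and interchanges rows and columns. Fact \ref{fact: matroid}\ref{item: orth} immediately gives the following.

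\begin{observation}\label{obs: neighbour}
Let $C$ be a circuit and let $y$ be a row. If $y$ has no neighbour in $C$, then $y\notin C$. If $y$ has exactly one neighbour in $C$, then $y\in C$. The same holds for a cocircuit and a column.
\end{observation}

The next observation is standard (compare \cite{BW}).

\begin{observation}\label{obs: component}
No circuit meets two components of $G$.
\end{observation}
\begin{proof}
Suppose that a circuit $C$ meets both the vertex set $K$ of a component and $V\setminus K$. Extend $C\cap K$ to a base $B_K$ of $Q\rest K$. Since $B\cap K$ is also a base of $Q\rest K$, the set $B_K\cup(B\setminus K)$ is independent by Fact \ref{fact: matroid}\ref{item: contr}. But $B\setminus K$ spans $V\setminus K$, so any $v\in C\cap K$ is spanned by the other elements of this independent set, a contradiction.
\end{proof}

\begin{lemma}\label{lem: exchange}
Let $\{x_iy_i:\ i\in\Lambda\}$ be a matching of $G$ in which the $x_i$ are the columns. Suppose that $h:\Lambda\to\mathbb{Z}$ has finite range and that $h(j)<h(i)$ whenever $i\neq j$ and $y_j\in\Gamma(x_i)$. Then $B':=B\triangle\{x_i,y_i:\ i\in\Lambda\}$ is a base.
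\end{lemma}
\begin{proof}
By induction on $h(i)$, the fundamental circuit of $x_i$ shows that $B'$ spans $y_i$. Hence $B'$ is spanning. A circuit $C\subseteq B'$ would have to contain some $x_i$. If we choose it with $h(i)$ maximal, then $y_i\notin C$ has exactly one neighbour in $C$, contrary to Observation \ref{obs: neighbour}.
\end{proof}

\section{Preparations}\label{sec: prep}
Fix infinite regular cardinals $\mu<\kappa$, and call a set \emph{small} if it has fewer than $\kappa$ elements. In this section $Q$ is a matroid on $V$ that is the direct sum of a $\mu$-tame matroid and small matroids, $B$ is a base of $Q$, and $G$ is the fundamental graph. In particular, every circuit meets every cocircuit in a small set. The assumption on $Q$ is invariant under duality.

\subsection{The neighbourhood of a small set}

\begin{lemma}\label{lem: small rank}
Let $Z\subseteq V$ be small and let $X:=Z\cup\Gamma(Z)$. If $A\subseteq X$ is a set of columns for which $A\cup(B\setminus X)$ is independent, then $A$ is small.
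\end{lemma}
\begin{proof}
Suppose not. As $\kappa$ is regular, we may shrink $A$ and assume that $A\subseteq\Gamma(z_0)\setminus Z$ for a single row $z_0\in Z$. Extend $A\cup(B\setminus X)$ to a base $B'\subseteq A\cup B$ and let $Y:=B\setminus B'\subseteq X$. Let $Q'$ be the matroid on $A\cup Y$ obtained by contracting $B\setminus Y$ and deleting $V\setminus(A\cup B)$. Both $A$ and $Y$ are bases of $Q'$.

Every circuit of $Q$ meets $A$ in a small set, because $A$ lies in a cocircuit. Every cocircuit of $Q$ meets $Y$ in a small set, because $Y$ is covered by $Z$ and the fundamental circuits of the columns in $Z$. By Fact \ref{fact: matroid}\ref{item: lift} both statements remain true in $Q'$. Hence in the fundamental graph $G'$ of $Q'$ with respect to $A$ all degrees are less than $\kappa$. Since $\kappa$ is regular and uncountable, the components of $G'$ are small.

For $x\in A$, the fundamental circuit of $x$ in $Q'$ with respect to $Y$ is $\{x\}\cup(\Gamma(x)\cap Y)$, again by Fact \ref{fact: matroid}\ref{item: lift}. It is not $\{x\}$, as $A$ is independent in $Q'$. By Observation \ref{obs: component} it lies in one component of $G'$. Therefore $\Gamma(x)\cap Y$ is small for each $x\in A$, and each component of $G'$ meets $Y$.

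Now let $z\in Z$ be a column. Then $z\notin B'$, so there is a circuit $C$ with $z\in C\subseteq B'\cup\{z\}$. A row in $\Gamma(z)\cap Y$ does not belong to $C$, so by Observation \ref{obs: neighbour} it has a second neighbour in $C$. That neighbour lies in the small set $C\cap A$. By the previous paragraph, $\Gamma(z)\cap Y$ is thus small. It follows that $Y$ is small. But then $G'$ has fewer than $\kappa$ components, all of them small, which contradicts the choice of $A$.
\end{proof}

\begin{corollary}\label{cor: small rank}
Let $Z\subseteq V$ be small and let $X:=Z\cup\Gamma(Z)$.
\begin{enumerate}[label=(\roman*)]
\item\label{item: columns} Every set $A\subseteq X$ of columns has a small subset $A_0$ such that $A_0\cup(B\setminus X)$ spans $A$.
\item\label{item: rows} Every set $A\subseteq X$ of rows has a small subset $A_0$ such that each $y\in A\setminus A_0$ lies in a cocircuit included in $A_0\cup\{y\}\cup(V\setminus(B\cup X))$.
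\item\label{item: dominate} For every $z\in Z$ there is a small $T\subseteq\Gamma(z)$ with $\Gamma(\Gamma(z))\cap X\subseteq\Gamma(T)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For \ref{item: columns}, extend $B\setminus X$ to a maximal independent subset of $A\cup(B\setminus X)$ and use Lemma \ref{lem: small rank}. Part \ref{item: rows} is the dual of \ref{item: columns}.

In \ref{item: dominate} we may assume by duality that $z$ is a row. Let $T$ be the set that \ref{item: columns} provides for $A=\Gamma(z)$. Suppose that $x\in\Gamma(z)\setminus T$ is adjacent to $y\in X$. There is a circuit through $x$ in $T\cup\{x\}\cup(B\setminus X)$. It avoids $y$, so it contains a second neighbour of $y$, which must be in $T$.
\end{proof}

\subsection{A key lemma}

\begin{definition}
A \emph{filtration} is an increasing continuous sequence $\langle Z_\gamma:\ \gamma<\kappa\rangle$ of small subsets of $V$ such that the following hold for all $\gamma<\kappa$, where $X_\gamma:=Z_\gamma\cup\Gamma(Z_\gamma)$.
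\begin{enumerate}[label=(F\arabic*)]
\item\label{item: F1} $Z_\gamma$ includes every small component of $G$ that it meets.
\item\label{item: F2} For each $z\in Z_\gamma$, every vertex of $\Gamma(\Gamma(z))\cap X_\gamma$ has a neighbour in $\Gamma(z)\cap Z_{\gamma+1}$.
\end{enumerate}
\end{definition}
A filtration need not exhaust $V$. The sequence of the sets $X_\gamma$ is also increasing and continuous.

\begin{lemma}\label{lem: key}
Let a filtration be given, let $\gamma<\kappa$ with $\cf(\gamma)=\mu$, and let $v\in X_\gamma\setminus Z_\gamma$. Then there is a $\beta<\gamma$ with $v\in X_\beta$ and $\Gamma(v)\cap X_\gamma\subseteq X_\beta$.
\end{lemma}
\begin{proof}
By duality we may assume that $v$ is a column. It is adjacent to a row $z\in Z_\gamma$. By \ref{item: F1} the component of $z$ is not small, so $z$ belongs to the $\mu$-tame summand of $Q$. Hence every circuit meets $\Gamma(z)$ in fewer than $\mu$ elements.

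Suppose that no $\beta$ is as required. We choose recursively for $\xi<\mu$ a row $y_\xi\in\Gamma(v)$ and a column $x_\xi\in\Gamma(z)\cap Z_\gamma$ such that
\[
y_\xi\in\Gamma(x_\xi)\qquad\text{and}\qquad y_\xi\notin\Gamma(x_\eta)\ \text{ for all }\eta<\xi .
\]
At step $\xi$, since $\cf(\gamma)=\mu$, there is a $\beta<\gamma$ such that $Z_\beta$ contains $z$ and all $x_\eta$ with $\eta<\xi$. Then $v\in X_\beta$, so by our assumption there is a $y_\xi\in(\Gamma(v)\cap X_\gamma)\setminus X_\beta$. It is adjacent to no earlier $x_\eta$. We have $y_\xi\in\Gamma(\Gamma(z))\cap X_{\beta'}$ for some $\beta'$ with $\beta<\beta'<\gamma$, so \ref{item: F2} provides $x_\xi$.

Let $A:=\{x_\xi:\ \xi<\mu\}$ and $Y:=\{y_\xi:\ \xi<\mu\}$. The fundamental circuit of $x_\xi$ contains $y_\xi$ and no later member of $Y$. It follows by induction on $\xi$ that $A\cup(B\setminus Y)$ spans $Y$, and hence all of $V$. As $v\notin A\cup B$, there is a circuit $C$ with $v\in C\subseteq\{v\}\cup A\cup(B\setminus Y)$. We know that $|C\cap A|<\mu$. Since $\mu$ is regular, some $\xi<\mu$ is larger than every $\eta$ with $x_\eta\in C$. Then $v$ is the only neighbour of $y_\xi$ in $C$, although $y_\xi\notin C$. This contradicts Observation \ref{obs: neighbour}.
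\end{proof}

\subsection{An auxiliary graph}
For $Z\subseteq V$, let $G_Z$ be obtained from $G$ by deleting all edges with both ends in $X=Z\cup\Gamma(Z)$, and let $\Gamma_Z$ denote neighbourhoods in $G_Z$. Thus
\[
\Gamma_Z(v)=\begin{cases}\Gamma(v)\setminus X&\text{if }v\in X,\\ \Gamma(v)&\text{if }v\notin X.\end{cases}
\]
The vertices of $Z$ are isolated in $G_Z$, and enlarging $Z$ can only remove edges. When a filtration is given, we abbreviate $G_{Z_\gamma}$ and $\Gamma_{Z_\gamma}$ to $G_\gamma$ and $\Gamma_\gamma$.

\begin{corollary}\label{cor: stable}
If $\cf(\gamma)=\mu$ and $v\notin Z_\gamma$, then $\Gamma_\beta(v)=\Gamma_\gamma(v)$ and $v\notin X_\gamma\setminus X_\beta$ for all sufficiently large $\beta<\gamma$.
\end{corollary}
\begin{proof}
This is trivial for $v\notin X_\gamma$ and follows from Lemma \ref{lem: key} otherwise.
\end{proof}

\section{Proof of Theorems \ref{thm: main} and \ref{thm: dichotomy}}\label{sec: proof}
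We begin with Theorem \ref{thm: dichotomy} and use its notation.

\subsection{Preprocessing}\label{subsec: preprocessing}
If $J_M\cap J_N$ is not small, then \ref{item: a} holds with $I'=I\cup(J_M\cap J_N)$. Otherwise we move $J_M\cap J_N$ into $I$. Either conclusion for the new triple $(I,J_M,J_N)$ implies the same conclusion for the old one, so we may assume that $J_M\cap J_N=\emptyset$.

As in the translation of intersection into packing and covering in \cite{BCpack}, we dualise $N$. Let $Q$ be the matroid on $V:=E\times\{0,1\}$ that is the direct sum of a copy of $M$ on $E\times\{0\}$ and a copy of $N^*$ on $E\times\{1\}$. It satisfies the assumption of Section \ref{sec: prep}. We call $\{e\}\times\{0,1\}$ the \emph{pair} of $e$, and its two elements are \emph{mates}. The bases of $Q$ are the sets
\[
(B_M\times\{0\})\cup((E\setminus B_N)\times\{1\}),
\]
where $B_M$ is a base of $M$ and $B_N$ is a base of $N$. Such a base includes the pair of $e$ iff $e\in B_M\setminus B_N$, and avoids it iff $e\in B_N\setminus B_M$. Let $B$ be the base given by $B_M=I\cup J_M$ and $B_N=I\cup J_N$. Then the pairs with two rows are those of the elements of $J_M$, and the pairs with two columns are those of the elements of $J_N$. A column whose mate is a column is a \emph{source}.

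Let $Z\subseteq V$ be a union of pairs. A $Z$-\emph{walk} is a sequence $P=x_0y_1x_1\dots y_nx_n$ with $n\geq0$ such that $x_0\notin Z$ is a source and, for $1\leq i\leq n$, the vertex $x_{i-1}$ is a column, $y_i\in\Gamma_Z(x_{i-1})$, and $x_i$ is the mate of $y_i$. We call $n$ the \emph{length} and $\ter(P):=x_n$ the \emph{end} of $P$. For a set $\mathcal{P}$ of walks, $\ter(\mathcal{P})$ is the set of their ends. A $Z$-walk is a $Z$-\emph{path} if it has no shortcut, that is, $y_j\notin\Gamma_Z(x_{i-1})$ whenever $j>i$.

Each $Z$-walk can be shortened to a $Z$-path with the same end. The rows $y_i$ of a $Z$-path of length $n$ are distinct, so the path meets $n+1$ different pairs, and all of them avoid $Z$. A $Z$-path $P$ is \emph{augmenting} if its end is a row. In that case $P^-$ denotes the set of its vertices other than $\ter(P)$.

The next two observations translate back from $Q$ to $(M,N)$.

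\begin{observation}\label{obs: translate a}
Let $\mathcal{P}$ be a set of augmenting paths, no two of which meet the same pair, such that $B':=B\triangle\bigcup_{P\in\mathcal{P}}P^-$ is a base of $Q$. Then there are a common independent set $I'$ and bases $J_M'\subseteq J_M$ of $M/I'$ and $J_N'\subseteq J_N$ of $N/I'$ with $|J_M\setminus J_M'|=|J_N\setminus J_N'|=|\mathcal{P}|$.
\end{observation}
\begin{proof}
Every pair met by a path in $\mathcal{P}$ has exactly one element in $B'$, and $B'$ agrees with $B$ on all other pairs. Each path meets one pair belonging to $J_M$ and one belonging to $J_N$. So if $B'$ corresponds to the bases $B_M'$ and $B_N'$, we can take $I':=B_M'\cap B_N'$, $J_M':=B_M'\setminus B_N'$ and $J_N':=B_N'\setminus B_M'$.
\end{proof}

\begin{observation}\label{obs: translate b}
Let $W=A\times\{0,1\}$, and suppose that $F\subseteq W$ spans $W$ in $Q$ and includes no pair. Let $J$ consist of those $e\in A$ whose pair avoids $F$. Then there is a common independent set $H$ with $H\times\{0\}\subseteq F$ such that $J\subseteq\spn_M(H)\setminus H$ and $H\cup J$ is independent in $N.\spn_M(H)$.
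\end{observation}
\begin{proof}
Let $F_i:=\{e:\ (e,i)\in F\}$, and let $H$ be a maximal $M$-independent subset of $F_0$. Then $A\subseteq\spn_M(H)$. Since $F_1$ is spanning in $N^*\rest A$, the set $H\cup J\subseteq A\setminus F_1$ is independent in $N.A$. This matroid is a contraction of $N.\spn_M(H)$, which in turn is a contraction of $N$. Hence $H\cup J$ is independent in both of them.
\end{proof}

Let $W_Z$ be the union of the pairs that are met by $Z$-paths.

\begin{observation}\label{obs: reachable}
Suppose that there is no augmenting $Z$-path. Then $W_Z$ contains all sources outside $Z$ and includes no pair with two rows. Every column $x\in W_Z$ is the end of a $Z$-path and satisfies $\Gamma_Z(x)\subseteq W_Z$.
\end{observation}
\begin{proof}
A source outside $Z$ is a $Z$-path on its own, and the initial segments $x_0y_1\dots x_i$ of a $Z$-path are $Z$-paths. This gives everything except the last inclusion. For that, append $y\in\Gamma_Z(x)$ and its mate to a $Z$-path with end $x$, and shorten the resulting walk.
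\end{proof}

\subsection{The choice of a filtration}
We build a filtration whose members are unions of pairs. We say $\gamma$-\emph{path} for $Z_\gamma$-path, and for a set $A$ of columns we write
\[
\spn_\gamma(A):=\spn_Q(A\cup(B\setminus X_\gamma)).
\]
Let $Z_0:=\emptyset$ and take unions at limits. Suppose that $Z_\gamma$ is defined. By Corollary \ref{cor: small rank}\ref{item: columns} there is a small set $\mathcal{P}_\gamma$ of $\gamma$-paths, each ending in a column in $X_\gamma$, such that
\begin{equation}\label{eq: representatives}
\spn_\gamma(\ter(\mathcal{P}_\gamma))\text{ contains every column in }X_\gamma\text{ that is the end of a }\gamma\text{-path.}
\end{equation}
If there is an augmenting $\gamma$-path, fix one and call it $R_\gamma$. Add to $Z_\gamma$ the vertices of all these paths and, for each $z\in Z_\gamma$, a set $T$ as in Corollary \ref{cor: small rank}\ref{item: dominate}. Let $Z_{\gamma+1}$ be the closure of the result under adding mates and adding the small components of $G$ that are met. It is reached in $\omega$ steps and is therefore small. This defines a filtration.

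For $\beta\leq\gamma$, a $(\beta,\gamma)$-\emph{path} is a $\gamma$-path all of whose vertices $v$ satisfy $\Gamma_\beta(v)=\Gamma_\gamma(v)$ and $v\notin X_\gamma\setminus X_\beta$. Let $S:=\{\gamma<\kappa:\ \cf(\gamma)=\mu\}$.

\begin{observation}\label{obs: paths}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{item: regress} If $\gamma\in S$, then every $\gamma$-path is a $(\beta,\gamma)$-path for some $\beta<\gamma$.
\item\label{item: monotone} A $(\beta,\gamma)$-path is a $\beta$-path, and it is a $(\delta,\gamma)$-path whenever $\beta\leq\delta\leq\gamma$.
\item\label{item: apart} A $(\beta,\gamma)$-path avoids $Z_\gamma$, and no edge of $G_\beta$ joins it to $Z_\gamma$.
\end{enumerate}
\end{observation}
\begin{proof}
Part \ref{item: regress} follows from Corollary \ref{cor: stable}, since paths are finite. Part \ref{item: monotone} holds because $G_\delta$ decreases and $X_\delta$ increases with $\delta$. Part \ref{item: apart} holds because the vertices of $Z_\gamma$ are isolated in $G_\gamma$.
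\end{proof}

\subsection{Simultaneous augmentation}
In this subsection we assume that there is an augmenting $\gamma$-path for every $\gamma<\kappa$, and we prove \ref{item: a}.

By Observation \ref{obs: paths}\ref{item: regress} and Fodor's lemma there are $\beta<\kappa$, $n<\omega$ and a set $S'\subseteq S$ of size $\kappa$ such that $R_\gamma$ is a $(\beta,\gamma)$-path of length $n$ for each $\gamma\in S'$. Since $R_\gamma$ lies in $Z_{\gamma+1}$, Observation \ref{obs: paths}\ref{item: apart} shows that no two of these paths meet the same pair or are joined by an edge of $G_\beta$. They may still be joined by edges of $G$ inside $X_\beta$, and the next claim will show that these do no harm. Call $\gamma\in S'$ \emph{mixed} if some component of the induced subgraph $G_\beta[R_\gamma^-]$ contains both a column in $X_\beta$ and a row in $X_\beta$.

\begin{claim}\label{clm: mixed}
The set $\Theta$ of the mixed ordinals is small.
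\end{claim}
\begin{proof}
Suppose not. For $\gamma\in\Theta$ take a shortest path, in the ordinary graph-theoretic sense,
\[
L_\gamma=a_0^\gamma\, b_1^\gamma\, a_1^\gamma\dots b_m^\gamma\, a_m^\gamma\, c^\gamma
\]
in $G_\beta[R_\gamma^-]$ from a column $a_0^\gamma\in X_\beta$ to a row $c^\gamma\in X_\beta$. Here $m<n$ may depend on $\gamma$, and $m\geq1$ because $G_\beta$ has no edge inside $X_\beta$. By minimality, $L_\gamma$ is induced in $G_\beta$ and its inner vertices lie outside $X_\beta$. All edges of $G$ at an inner vertex therefore belong to $G_\beta$, and we obtain:
\begin{itemize}
\item[$(*)$] In $G$, an inner vertex of $L_\gamma$ has no neighbour in $Z_\beta$, and its only neighbours on the paths $L_\eta$ $(\eta\in\Theta)$ are its predecessor and its successor on $L_\gamma$.
\end{itemize}

Apply Corollary \ref{cor: small rank}\ref{item: rows} to the rows $c^\gamma$. We get a small $\Theta_0\subseteq\Theta$ and, for each $\gamma\in\Theta_1:=\Theta\setminus\Theta_0$, a cocircuit $D_\gamma\ni c^\gamma$ whose other rows are of the form $c^\eta$ with $\eta\in\Theta_0$ and whose columns lie outside $X_\beta$.

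Let $B'$ be the symmetric difference of $B$ and the set of all inner vertices of the paths $L_\gamma$ with $\gamma\in\Theta_1$. By $(*)$, Lemma \ref{lem: exchange} applies to the edges $a_i^\gamma b_i^\gamma$ with the values $h=-i$, so $B'$ is a base. For $z\in Z_\beta$ the set $\{z\}\cup\Gamma(z)$ avoids $B\triangle B'$, and hence it is still the fundamental circuit or cocircuit of $z$ with respect to $B'$. We can thus apply Lemma \ref{lem: small rank} to $B'$ and $Z_\beta$, with the same set $X_\beta$. As $\Theta_1$ is not small, we obtain a circuit
\[
C\subseteq\{a_0^\gamma:\ \gamma\in\Theta_1\}\cup(B'\setminus X_\beta).
\]
It contains $a_0^\gamma$ for some $\gamma\in\Theta_1$, which we now fix.

Rows, columns and neighbours continue to refer to $B$. All columns in $C$ lie on the paths $L_\eta$ with $\eta\in\Theta_1$, and no $b_i^\gamma$ is in $C$. So $(*)$ and Observation \ref{obs: neighbour} give successively $a_1^\gamma,\dots,a_m^\gamma\in C$. The rows in $C$ lie outside $X_\beta$, whereas the rows in $D_\gamma$ lie in $X_\beta$. Hence $C\cap D_\gamma$ consists of columns outside $X_\beta$, that is, of vertices $a_i^\eta$ with $\eta\in\Theta_1$ and $i\geq1$. By $(*)$, the vertex $a_m^\gamma$ has exactly one neighbour in $D_\gamma$, and the other vertices of this form have none. Observation \ref{obs: neighbour} yields $C\cap D_\gamma=\{a_m^\gamma\}$, contradicting Fact \ref{fact: matroid}\ref{item: orth}.
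\end{proof}

Consider the $\kappa$ many paths $R_\gamma=x_0y_1x_1\dots y_nx_n$ with $\gamma\in S'\setminus\Theta$. Their edges $x_{i-1}y_i$ together form a matching of $G$. Give $x_{i-1}y_i$ the value $h=n+i$ if its component in $G_\beta[R_\gamma^-]$ contains a column in $X_\beta$, and the value $h=i$ otherwise.

Suppose that the column $x$ of one matching edge is adjacent in $G$ to the row $y$ of another. If $xy$ is an edge of $G_\beta$, then the two matching edges belong to the same path and to the same component. As that path is a $\beta$-path, it has no shortcut in $G_\beta$, so the edge at $y$ has the smaller value. If $xy$ is not an edge of $G_\beta$, then $x,y\in X_\beta$. Now the edge at $x$ has value greater than $n$, while the edge at $y$ has value at most $n$ because the index of its path is not mixed. Thus Lemma \ref{lem: exchange} applies, and Observation \ref{obs: translate a} gives \ref{item: a}.

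\subsection{A popular stage}
For the rest of the proof of Theorem \ref{thm: dichotomy} we assume that there is no augmenting $\gamma_0$-path for some $\gamma_0<\kappa$, and we prove \ref{item: b}. There is then no augmenting $\gamma$-path for any $\gamma\geq\gamma_0$, because every $\gamma$-path is a $Z_{\gamma_0}$-walk.

For $\delta<\gamma<\kappa$, let $\mathcal{Q}(\delta,\gamma)$ consist of all $P$ such that, for some $\gamma'\geq\gamma$, the path $P$ belongs to $\mathcal{P}_{\gamma'}$ and is a $(\delta,\gamma')$-path. These are $\delta$-paths whose ends are columns in $X_\delta$.

\begin{definition}
An ordinal $\delta<\kappa$ is \emph{popular} if $\ter(\mathcal{P}_\delta)\subseteq\spn_\delta(\ter(\mathcal{Q}(\delta,\gamma)))$ whenever $\delta<\gamma<\kappa$.
\end{definition}

\begin{lemma}\label{lem: popular}
There is a popular $\delta\geq\gamma_0$.
\end{lemma}
\begin{proof}
Otherwise, for each $\delta\in S\setminus\gamma_0$ there are an ordinal $g(\delta)$ with $\delta<g(\delta)<\kappa$ and a path $P_\delta\in\mathcal{P}_\delta$ whose end $v_\delta$ is not in $\spn_\delta(\ter(\mathcal{Q}(\delta,g(\delta))))$. By Observation \ref{obs: paths}\ref{item: regress} and Fodor's lemma there is a $\beta$ such that $P_\delta$ is a $(\beta,\delta)$-path for unboundedly many $\delta$. Among these choose a set $S'$ of size $\kappa$ such that $g(\delta)\leq\delta'$ whenever $\delta<\delta'$ are in $S'$. For such $\delta$ and $\delta'$ we have $P_{\delta'}\in\mathcal{Q}(\delta,g(\delta))$ by Observation \ref{obs: paths}\ref{item: monotone}. Hence
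\begin{equation}\label{eq: not spanned}
v_\delta\notin\spn_\delta(\{v_{\delta'}:\ \delta'\in S',\ \delta'>\delta\})\qquad\text{for all }\delta\in S'.
\end{equation}
In particular, the columns $v_\delta$ $(\delta\in S')$ are distinct. They all lie in $X_\beta$, so Lemma \ref{lem: small rank} gives a circuit $C\subseteq\{v_\delta:\ \delta\in S'\}\cup(B\setminus X_\beta)$. Let $\delta\in S'$ be least with $v_\delta\in C$.

By Observation \ref{obs: neighbour}, each row $y\in C$ has a neighbour $v_{\delta'}\in C$, where $\delta'\geq\delta$. Since $P_{\delta'}$ is a $(\beta,\delta')$-path,
\[
y\in\Gamma(v_{\delta'})\setminus X_\beta=\Gamma_\beta(v_{\delta'})=\Gamma_{\delta'}(v_{\delta'})=\Gamma(v_{\delta'})\setminus X_{\delta'}.
\]
So all rows in $C$ belong to $B\setminus X_\delta$, and $C$ contradicts \eqref{eq: not spanned}.
\end{proof}

\subsection{Construction of a hindrance}
Fix a popular $\delta\geq\gamma_0$ and let $W:=W_{Z_\delta}$. By Observation \ref{obs: reachable}, the set $B\cap W$ spans every column in $W\setminus X_\delta$. We will modify it along fewer than $\kappa$ paths so that it spans the whole of $W$.

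We choose $\delta$-paths $P_\xi$ by recursion on $\xi<\kappa$. Each of them will lie in some member of the filtration, and its end $t_\xi$ will be a column in $X_\delta$. At step $\xi$ let $T_\xi:=\{t_\eta:\ \eta<\xi\}$. If $\ter(\mathcal{P}_\delta)\subseteq\spn_\delta(T_\xi)$, we stop. Otherwise take a $\gamma>\delta$ such that all earlier paths lie in $Z_\gamma$. Since $\delta$ is popular, some $P\in\mathcal{Q}(\delta,\gamma)$ has its end outside $\spn_\delta(T_\xi)$. Let $P_\xi$ be the initial segment of $P$ up to its first column in $X_\delta\setminus\spn_\delta(T_\xi)$.

The recursion stops at some step $\zeta<\kappa$. Indeed, otherwise Corollary \ref{cor: small rank}\ref{item: columns} would give a $\xi<\kappa$ with $\{t_\eta:\ \eta<\kappa\}\subseteq\spn_\delta(T_\xi)$, against the choice of $t_\xi$. The paths $P_\xi$ $(\xi<\zeta)$ have the following properties.
\begin{enumerate}[label=(P\arabic*)]
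\item\label{item: P1} No two of them meet the same pair or are joined by an edge of $G_\delta$.
\item\label{item: P2} Each column of $P_\xi$ other than $t_\xi$ lies outside $X_\delta$ or in $\spn_\delta(T_\xi)$.
\item\label{item: P3} Each column in $W$ lies outside $X_\delta$ or in $\spn_\delta(T_\zeta)$.
\end{enumerate}
Here \ref{item: P1} follows from Observation \ref{obs: paths}\ref{item: apart}, and \ref{item: P2} holds by construction. Property \ref{item: P3} follows from Observation \ref{obs: reachable}, \eqref{eq: representatives} and the stopping rule.

The circuits in the next claim will take the place of fundamental circuits.

\begin{claim}\label{clm: circuit}
Let $T\subseteq X_\delta$ be a set of columns, and let $x\notin T$ be a column that lies outside $X_\delta$ or in $\spn_\delta(T)$. Then there is a circuit $C$ with
\[
\{x\}\cup(\Gamma_\delta(x)\setminus\Gamma_\delta(T))\ \subseteq\ C\ \subseteq\ \{x\}\cup\Gamma_\delta(x)\cup T\cup\Gamma_\delta(T).
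\]
\end{claim}
\begin{proof}
If $x\notin X_\delta$, then its fundamental circuit is suitable. Otherwise take a circuit $C$ with $x\in C\subseteq\{x\}\cup T\cup(B\setminus X_\delta)$. Each row in $C$ lies outside $X_\delta$ and has a neighbour in $\{x\}\cup T$, which proves the second inclusion. A row in $\Gamma_\delta(x)\setminus\Gamma_\delta(T)$ also lies outside $X_\delta$, so it has no neighbour in $T$ even in $G$. Then $x$ is its only neighbour in $C$, and it belongs to $C$ by Observation \ref{obs: neighbour}.
\end{proof}

Let $F$ be obtained from $B\cap W$ by removing all rows and adding all columns that lie on the paths $P_\xi$. Then $F\subseteq W$. By \ref{item: P1}, it has exactly one element in each pair met by these paths, and by Observation \ref{obs: reachable} it has at most one element in every other pair.

\begin{lemma}\label{lem: spans}
$F$ spans $W$ in $Q$.
\end{lemma}
\begin{proof}
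If $x$ is a column of $P_\eta$, then $\Gamma_\delta(x)\subseteq B\cap W$, and $\Gamma_\delta(x)$ meets no other $P_\xi$ by \ref{item: P1}. Hence
\begin{equation}\label{eq: own rows}
\text{each element of }\Gamma_\delta(x)\text{ is in }F\text{ or is a row of }P_\eta .
\end{equation}
We prove by induction on $\xi$ that $F$ spans the rows of $P_\xi=x_0y_1x_1\dots y_nx_n$. By \eqref{eq: own rows} and the induction hypothesis, $F$ spans $T_\xi\cup\Gamma_\delta(T_\xi)$. Let $1\leq i\leq n$ and suppose that $F$ spans $y_1,\dots,y_{i-1}$. By \ref{item: P2} we may apply Claim \ref{clm: circuit} to $T_\xi$ and $x_{i-1}$. The resulting circuit $C$ contains $y_i$, since $y_i\notin\Gamma_\delta(T_\xi)$ by \ref{item: P1}. We have $x_{i-1}\in F$, and as $P_\xi$ has no shortcut, \eqref{eq: own rows} gives $\Gamma_\delta(x_{i-1})\subseteq F\cup\{y_1,\dots,y_i\}$. Thus $F$ spans $C\setminus\{y_i\}$ and hence $y_i$. This completes the induction.

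It follows that $F$ spans $B\cap W$. We also have $T_\zeta\subseteq F$. For any column $x\in W\setminus T_\zeta$, property \ref{item: P3}, Claim \ref{clm: circuit} and Observation \ref{obs: reachable} provide a circuit through $x$ in $\{x\}\cup T_\zeta\cup(B\cap W)$. So $F$ spans $x$ as well.
\end{proof}

Let $H$ and $J$ be given by Observation \ref{obs: translate b} for $W$ and $F$. The set $J$ consists of those elements of $J_N$ whose pair meets neither $Z_\delta$ nor any $P_\xi$. Hence $J_N\setminus J$ is small. If $e\in H$, then $(e,0)$ lies on some $P_\xi$ or in $B\cap W$. In the second case $e\in I$, because $W$ includes no pair with two rows. Hence $H\setminus I$ is small. This proves \ref{item: b} and completes the proof of Theorem \ref{thm: dichotomy}.\qed

\subsection{Wasteful sets}
\begin{proof}[Proof of Theorem \ref{thm: main}]
Take bases $J_M$ of $M/I$ and $J_N$ of $N/I$ with $|J_M|=r(M/I)<r(N/I)=|J_N|$.

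If $\mu<|J_N|$, apply Theorem \ref{thm: dichotomy} with $\kappa:=\max\{\mu,|J_M|\}^+$. Since $|J_M|<\kappa$, option \ref{item: a} is impossible. Since $|J_N|\geq\kappa$, the set $J$ in \ref{item: b} is nonempty. So $H$ is a proper subset of an independent set of $N.\spn_M(H)$, and is therefore a hindrance.

If $J_M$ is finite, the classical augmenting path argument suffices. We use induction on $|J_M|$. Move $J_M\cap J_N$ into $I$ and adopt the notation of Subsection \ref{subsec: preprocessing} with $Z=\emptyset$, so that $G_Z=G$. If there is an augmenting $Z$-path, then Lemma \ref{lem: exchange} applies to its edges $x_{i-1}y_i$ with $h=i$. By Observation \ref{obs: translate a} we can then shrink both $J_M$ and $J_N$ by one element and use the induction hypothesis. If there is no augmenting $Z$-path, then $B\cap W_Z$ spans $W_Z$ and includes no pair, by Observation \ref{obs: reachable}. Observation \ref{obs: translate b} now applies with $J=J_N\neq\emptyset$ and provides a hindrance.
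\end{proof}

\section{The bound on circuit-cocircuit intersections}\label{sec: limits}
Bowler and Geschke \cite{BG} proved that the existence of a matroid with two bases of different sizes is consistent with ZFC. This implies that Theorem \ref{thm: main} cannot be extended in ZFC to $\mu=r(N/I)^+$, even when the two ranks are unambiguous.

\begin{proposition}\label{prop: example}
If some matroid has two bases of different sizes, then there are an unhindered pair $(M,N)$ on an infinite set $E$ and a common independent set $I$ such that $M/I$ and $N/I$ each have a unique base and $r(M/I)<r(N/I)=|E|$.
\end{proposition}
\begin{proof}
Let $K$ have bases $B_0$ and $B_1$ with $|B_0|<|B_1|$. Then $B_1$ is infinite. After contracting $B_0\cap B_1$ and deleting everything outside $B_0\cup B_1$, we may assume that $B_0$ and $B_1$ partition the ground set of $K$. Let $B_0'=\{b':\ b\in B_0\}$ be a new copy of $B_0$ and let $E:=B_0\cup B_1\cup B_0'$. Let $M$ be the matroid on $E$ with the same circuits as $K$, and let the circuits of $N$ be the sets $\{b,b'\}$ for $b\in B_0$. For $I:=B_0$, the only base of $M/I$ is $B_0'$ and the only base of $N/I$ is $B_1$.

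Suppose that $H$ is independent in $N.A$, where $A:=\spn_M(H)$. No circuit of $M$ meets $B_0'$, so $A\cap B_0'\subseteq H$. Hence each $b\in A\cap B_0$ is either a loop of $N.A$ or forms a circuit of $N.A$ with $b'\in H$. This shows that $H\cap B_0=\emptyset$ and that $H$ spans $A\cap B_0$ in $N.A$. Since $H$ is then a subset of the $M$-independent set $B_1\cup B_0'$, we have $A\setminus B_0=H$. So $H$ is spanning in $N.A$ and is not a hindrance.
\end{proof}

One case lies between Theorem \ref{thm: main} and Proposition \ref{prop: example}. Lemma \ref{lem: small rank} remains valid there with the same proof, but Lemma \ref{lem: key} needs stages of cofinality $\mu$ below $\kappa$.

\begin{question}
Let $\kappa$ be an uncountable regular cardinal, and let $M$ and $N$ be $\kappa$-tame matroids with a common independent set $I$ such that $r(M/I)<r(N/I)=\kappa$. Must $(M,N)$ be hindered?
\end{question}

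\end{document}
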